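\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vth}{\vartheta}
\newcommand{\na}{\nabla}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ld}{\langle}
\newcommand{\rd}{\rangle}
\newcommand{\W}{W^{1,p}_0(\Om)}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{A short proof of existence, uniqueness and stabilization for $(p,q)$ singular parabolic equations}
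\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Giacomoni, Kumar and Sreenadh on the Cauchy--Dirichlet problem for
\[ u_t-\De_pu-\De_qu=\vth\,u^{-\de}+f(x,u),\quad u>0\quad\text{in }\Om\times(0,T), \]
where $1<q<p<\infty$, $0<\de<2+1/(p-1)$, $\vth>0$ and $f$ is sub-homogeneous. We obtain existence, uniqueness, the boundary behaviour, continuity in $\W$ and the energy identity from explicit barriers and the gradient flow of one convex functional. The proof needs neither auxiliary singular elliptic problems nor regularity theory. We then deduce convergence in $L^\infty(\Om)$ to the unique steady state, using only the classical interior H\"older estimate in addition.
\medskip

\noindent\textbf{Key words:} $(p,q)$-Laplacian, singular parabolic equation, explicit barriers, gradient flow, stabilization.
\medskip

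\noindent\textit{2020 Mathematics Subject Classification:} 35K92, 35K59, 35B40, 47H05.
\end{abstract}

\section{Introduction}
Throughout, $\Om\subset\mb R^N$, $N\ge2$, is a bounded domain of class $C^2$ and $Q_T:=\Om\times(0,T)$. We consider the problem
\begin{equation*}
(P_t)\;\left\{\begin{aligned}
u_t-\De_pu-\De_qu&=\vth\,u^{-\de}+f(x,u),\quad u>0&&\text{in }Q_T,\\
u&=0&&\text{on }\pa\Om\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Om,
\end{aligned}\right.
\end{equation*}
where $\De_ru=\mathrm{div}(|\na u|^{r-2}\na u)$, $1<q<p<\infty$ and $\de,\vth>0$.

For the $p$-Laplacian alone, Badra, Bal and Giacomoni \cite{BBG} proved existence, uniqueness and stabilization when $\de<2+1/(p-1)$, by means of the implicit Euler method. The same scheme was applied to the fractional Laplacian in \cite{GMS}. As for the $(p,q)$-Laplacian, Giacomoni, Kumar and Sreenadh developed the elliptic theory in \cite{JDS} and used it in \cite{GKS} to solve $(P_t)$. Their barriers are solutions of auxiliary elliptic problems depending on a parameter. To place them below and above $u_0$, they send the parameter to $0$ or $\infty$ and apply the $C^{0,\al}(\ov\Om)$ and $C^{1,\al}(\ov\Om)$ estimates of \cite{JDS}. They then solve a singular elliptic problem at each time step, and pass to the limit by compactness and strong convergence of gradients. Stabilization is derived from $m$-accretivity in $L^\infty(\Om)$.

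Here we prove the main existence theorem of \cite{GKS} in two steps.
\begin{enumerate}
\item[(i)] We write down the barriers. They are a small and a large multiple of one explicit function $w$ of the distance to $\pa\Om$, and a function $z=M(b-e^{x_1})$. Since $z$ bounds the solution in the interior, the large multiple of $w$ has to be a supersolution only near $\pa\Om$. There $-\De_pw$ and $-\De_qw$ have the same sign, so the lack of homogeneity is harmless.
\item[(ii)] We truncate $u^{-\de}$ at the subsolution. The equation becomes a Lipschitz perturbation of a convex gradient flow in $L^2(\Om)$, and its solution is the limit of a Cauchy family of solutions of ordinary differential equations. Comparison with the barriers removes the truncation.
\end{enumerate}
For stabilization, we show that every step of the elliptic monotone iteration gives an asymptotic bound for $u(t)$. This replaces the semigroup theory in $L^\infty(\Om)$. The results of \cite{GKS} on higher regularity and on the super-homogeneous case are not considered.

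The tools are known, and the simplification lies in how they are combined. Functions of the distance serve as barriers near $\pa\Om$ for regularized elliptic problems in \cite[Section 2]{JDS}. Truncation at a subsolution is standard for stationary singular problems, see \cite{GST,GKS}. Lemma \ref{flow} belongs to the theory of Br\'ezis \cite{Bre}, which is often applied to the parabolic $p$-Laplacian (see, e.g., \cite{AH}); we include its proof, so that the whole construction is visible. Monotone iteration is classical \cite{Sat}, and successive improvement of asymptotic bounds is a familiar device for semilinear reaction-diffusion systems, see for instance \cite{MX}. Lemma \ref{uniq} is the argument of D\'iaz and Sa\'a \cite{DS} with the Picone inequality of \cite{BF}, as in \cite{GKS}, except that the equality case is not needed. No result of \cite{BBG,JDS,GKS} is used.

\section{Main results}
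We always assume that $0<\de<2+1/(p-1)$, that $\vth>0$, and that $f:\Om\times[0,\infty)\to\mb R$ is a Carath\'eodory function, Lipschitz in $s$ on bounded intervals, uniformly in $x$. The sub-homogeneity conditions of \cite{GKS} are:
\begin{enumerate}
\item[$(f_1)$] $f(x,s)/s^{q-1}\ra\al_f\in[0,\infty)$ as $s\ra\infty$;
\item[$(f_2)$] for a.e. $x$, the quotient $f(x,s)/s^{q-1}$ is nonincreasing in $s>0$.
\end{enumerate}
The limit in $(f_1)$ is understood to be uniform in $x$, so that for some $L>0$
\begin{equation}\label{growth}
|f(x,s)|\le L(1+s^{q-1})\qquad\text{for a.e. }x\in\Om\text{ and all }s\ge0.
\end{equation}
This is the bound used in \cite[proof of Theorem 2.7]{GKS}, and it is all that we need from $(f_1)$. We write $d(x):=\mathrm{dist}(x,\pa\Om)$, $\Om_\rho:=\{x\in\Om:d(x)<\rho\}$ and $\tau:=p/(p-1+\de)$.

\begin{Definition}
Let $\mc V(Q_T)$ be the space of $u\in L^\infty(Q_T)\cap L^\infty(0,T;\W)$ with $u_t\in L^2(Q_T)$. A weak solution of $(P_t)$ is a function $u\in\mc V(Q_T)$, with positive essential infimum on compact subsets of $Q_T$ and with $u(0)=u_0$, such that for all $\phi\in\mc V(Q_T)$ we have $u^{-\de}\phi\in L^1(Q_T)$ and
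\[ \int_{Q_T}\Big(u_t\phi+\big(|\na u|^{p-2}+|\na u|^{q-2}\big)\na u\cdot\na\phi-\big(\vth u^{-\de}+f(x,u)\big)\phi\Big)\,dx\,dt=0. \]
\end{Definition}

\begin{Definition}
Fix $A>\mathrm{diam}\,\Om$. Let $\varphi_\de(s)$ be $s$ if $\de<1$, $s\log^{1/p}(A/s)$ if $\de=1$, and $s^\tau$ if $\de>1$. The conical shell $\mc C_\de$ consists of the measurable functions $v$ with $c_1\varphi_\de(d)\le v\le c_2\varphi_\de(d)$ in $\Om$ for some $c_1,c_2>0$.
\end{Definition}

Let $F(x,s):=\int_0^sf(x,\sigma)\,d\sigma$. Let $\Phi(s):=s^{1-\de}/(1-\de)$ if $\de\ne1$ and $\Phi(s):=\log s$ if $\de=1$. For $v\in\W\cap\mc C_\de$, set
\[ \mc J(v):=\int_\Om\Big(\frac1p|\na v|^p+\frac1q|\na v|^q-\vth\,\Phi(v)-F(x,v)\Big)dx. \]
The main theorem is \cite[Theorem 2.11]{GKS}. Its hypothesis $(f_2)$ is not required.

\begin{Theorem}\label{main}
Assume \eqref{growth} and let $u_0\in\W\cap\mc C_\de$. For every $T>0$, problem $(P_t)$ has exactly one weak solution $u$. It belongs to $C([0,T];\W)$, and $u(t)\in\mc C_\de$ with constants independent of $t$ and $T$. Moreover,
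\begin{equation}\label{energy}
\int_0^t\!\!\int_\Om u_t^2\,dx\,ds+\mc J(u(t))=\mc J(u_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{Theorem}

In particular, $u$ is defined for all $t\ge0$. Its limit is described by the stationary problem
\[ (P)\qquad -\De_pv-\De_qv=\vth\,v^{-\de}+f(x,v)\ \text{ weakly in }\Om,\qquad v\in\W\cap\mc C_\de. \]
The next statement comprises \cite[Theorems 2.7 and 2.15]{GKS}.

\begin{Theorem}\label{stab}
Assume in addition $(f_2)$. Then $(P)$ has exactly one solution $u_\infty$. It belongs to $C_0(\ov\Om)$, and $\|u(t)-u_\infty\|_{L^\infty(\Om)}\ra0$ as $t\ra\infty$.
\end{Theorem}

\section{Barriers and uniqueness for stationary problems}
In this section, we construct the barriers and prove uniqueness for $(P)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants, and $\|\cdot\|_r$ is the norm of $L^r(\Om)$.

\begin{Lemma}\label{profile}
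There exist $\rho,c,C>0$ and $w\in\W\cap\mc C_\de$ such that, for $r\in\{p,q\}$, the field $|\na w|^{r-2}\na w$ is $C^1$ in $\Om$ and
\begin{equation}\label{w}
|\De_rw|\le Cw^{-\de}\ \text{ in }\Om,\qquad -\De_pw\ge cw^{-\de}\ \text{ and }\ -\De_qw\ge0\ \text{ in }\Om_\rho.
\end{equation}
Moreover,
\begin{equation}\label{dual}
\int_\Om w^{-\de}|\phi|\,dx\le C\|\na\phi\|_p\qquad\text{for all }\phi\in\W.
\end{equation}
\end{Lemma}
\textbf{Proof}: For small $s>0$, put $\ell=\log(1/s)$ and define $\psi$ by the table below, which also gives the orders of its derivatives as $s\ra0^+$.
\[
\begin{array}{c|c|c|c}
 &\psi(s)=&\psi'(s)\asymp&-\psi''(s)\asymp\\ \hline
\de<1&s-s^{2-\de}&1&s^{-\de}\\
\de=1&s\,\ell^{1/p}&\ell^{1/p}&s^{-1}\ell^{1/p-1}\\
\de>1&s^\tau&s^{\tau-1}&s^{\tau-2}
\end{array}
\]
In every row we have, near $0$,
\begin{equation}\label{psi}
\psi\asymp\varphi_\de,\qquad\psi'\ge\tfrac12,\qquad\psi'=o(|\psi''|),\qquad(\psi')^{p-2}|\psi''|\asymp\psi^{-\de},\qquad\psi'\in L^p.
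\end{equation}
For $\de>1$, the last property is $(1-\tau)p<1$, which is exactly $\de<2+1/(p-1)$.

For small $\rho$, the function $d$ is $C^2$ in $\Om_{3\rho}$, with $|\na d|=1$ and $\De d$ bounded \cite[Lemma 14.16]{GT}. Decreasing $\rho$, we get from \eqref{psi} that in $\Om_{3\rho}$
\begin{equation}\label{lap}
-\De_r\psi(d)=\psi'(d)^{r-2}\big((r-1)|\psi''(d)|-\psi'(d)\De d\big)\asymp\psi'(d)^{r-p}\,\psi(d)^{-\de}.
\end{equation}
Take a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$, and an integer $m\ge1/(q-1)$. Set
\[ w(x):=\int_0^{d(x)}\zeta(s)^m\psi'(s)\,ds. \]
Then $w=\psi(d)$ in $\Om_\rho$ and $\psi(\rho)\le w\le\psi(2\rho)$ elsewhere, so $w\in\mc C_\de\cap C_0(\ov\Om)$. Since $\psi'\in L^p$, also $w\in\W$. The field $|\na w|^{r-2}\na w=(\zeta^m\psi')^{r-1}(d)\na d$ is $C^1$ in $\Om$, so $\De_rw$ is bounded on the compact set $\Om\setminus\Om_\rho$. Together with \eqref{lap} and $\psi'\ge1/2$, this proves \eqref{w}.

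By \eqref{w}, $c\,w^{-\de}\le-\De_pw+C'$ in $\Om$ for some constant $C'$. For $\phi\in C_c^\infty(\Om)$, multiplication by $|\phi|$ and integration by parts give
\[ c\int_\Om w^{-\de}|\phi|\,dx\le\|\na w\|_p^{p-1}\|\na\phi\|_p+C'\|\phi\|_1. \]
Poincar\'e's inequality, density and Fatou's lemma yield \eqref{dual}.\QED

\begin{Lemma}\label{barriers}
Assume \eqref{growth}, let $u_0\in\mc C_\de$, and write $\mc Lv:=-\De_pv-\De_qv-\vth v^{-\de}$. There exist $K,\La,\e,R>0$ and $z\in C^\infty(\ov\Om)$ such that $|f|\le\La$ on $\Om\times[0,K]$ and
\begin{gather}
\e w\le u_0\le\min\{z,Rw\}\ \text{ and }\ 1\le z\le K\ \text{ in }\Om,\qquad Rw\ge K\ \text{ in }\Om\setminus\Om_\rho,\label{order}\\
\mc L(\e w)\le-\La\ \text{ in }\Om,\qquad\mc Lz\ge\La\ \text{ in }\Om,\qquad\mc L(Rw)\ge\La\ \text{ in }\Om_\rho.\label{subsup}
\end{gather}
\end{Lemma}
\textbf{Proof}: Let $b:=1+\sup_\Om e^{x_1}$. For $M\ge\max\{1,\|u_0\|_\infty\}$, set
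\[ z:=M(b-e^{x_1}),\qquad K:=Mb,\qquad\La:=L(1+K^{q-1}). \]
Then $M\le z\le K$ and $-\De_rz=(r-1)(Me^{x_1})^{r-1}>0$. Thus $\mc Lz\ge c_0M^{p-1}-\vth$, with $c_0>0$ independent of $M$. As $p>q$, we can fix $M$ so large that $\mc Lz\ge\La$. Next, for $\e\le1$, \eqref{w} gives
\[ \mc L(\e w)\le(2C-\vth\e^{-\de})w^{-\de}\ \text{ in }\Om,\qquad\mc L(Rw)\ge(cR^{p-1}-\vth R^{-\de})w^{-\de}\ \text{ in }\Om_\rho. \]
The function $w$ is bounded, is comparable to $u_0$, and is at least $\psi(\rho)$ outside $\Om_\rho$. Hence it suffices to take $\e$ small and $R$ large.\QED

From now on, $\ul u:=\e w$ and $\ov u:=\min\{z,Rw\}$. The next lemma is needed only for Theorem \ref{stab}.

\begin{Lemma}\label{uniq}
Under \eqref{growth} and $(f_2)$, problem $(P)$ has at most one solution.
\end{Lemma}
\textbf{Proof}: Let $v,y$ be solutions. By \eqref{dual}, their equations can be tested with any function of $\W$. The ratio $\sigma=y/v$ is bounded, and $\na(y^qv^{1-q})=q\sigma^{q-1}\na y-(q-1)\sigma^q\na v$. So $y^qv^{1-q}$ belongs to $W^{1,p}(\Om)$. Lying between $0$ and a multiple of $v$, it belongs to $\W$. For $r\in\{p,q\}$, Young's inequality gives
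\[ |\na v|^{r-2}\na v\cdot\na(y^qv^{1-q})\le|\na v|^{r-q}\big(q|\sigma\na v|^{q-1}|\na y|-(q-1)|\sigma\na v|^q\big)\le|\na v|^{r-q}|\na y|^q. \]
The same holds with $v$ and $y$ exchanged. Test the equation of $v$ with $v-y^qv^{1-q}$, that of $y$ with $y-v^qy^{1-q}$, and add. With $\Psi(x,s):=(\vth s^{-\de}+f(x,s))/s^{q-1}$, we get
\[ \int_\Om\big(\Psi(x,v)-\Psi(x,y)\big)(v^q-y^q)\ge\int_\Om\big(|\na v|^{p-q}-|\na y|^{p-q}\big)\big(|\na v|^q-|\na y|^q\big)\ge0. \]
Since $\Psi(x,\cdot)$ is strictly decreasing, $v=y$.\QED

\section{Existence of solution to a convex gradient flow}
In this section, $H$ is a real Hilbert space and $E:H\to(-\infty,\infty]$ is convex, lower semicontinuous, bounded below and not identically $\infty$. Recall that $\xi\in\pa E(v)$ means $E(y)\ge E(v)+(\xi,y-v)$ for all $y\in H$. Adding two such inequalities shows that $\pa E$ is monotone. We use the following elementary facts \cite{Mor}, \cite[Chapter II]{Bre}. For $\la>0$, the minimum
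\[ E_\la(v):=\min_{y\in H}\Big(E(y)+\frac{\|v-y\|^2}{2\la}\Big) \]
is attained at a unique point $J_\la v$. The map $J_\la$ is $1$-Lipschitz, $E_\la$ is $C^1$, and
\begin{equation}\label{prox}
\na E_\la(v)=\la^{-1}(v-J_\la v)\in\pa E(J_\la v).
\end{equation}

\begin{Lemma}[Br\'ezis]\label{flow}
Let $B:H\to H$ be Lipschitz with bounded range, and let $E(u_0)<\infty$. There exists $u\in H^1(0,T;H)$ such that $u(0)=u_0$, $\xi:=B(u)-u'\in\pa E(u)$ a.e. in $(0,T)$, and
\begin{equation}\label{chain}
E(u(t))=E(u_0)+\int_0^t(\xi,u')\,ds\qquad\text{for all }t\in[0,T].
\end{equation}
\end{Lemma}
\textbf{Proof}: By the Cauchy--Lipschitz theorem, there is a solution $u_\la$ of $u_\la'+\na E_\la(u_\la)=B(u_\la)$ with $u_\la(0)=u_0$. Multiplying by $u_\la'$ and using $\inf E\le E_\la\le E$, we get
\[ \int_0^T\|u_\la'\|^2dt\le2\big(E(u_0)-\inf E\big)+T\sup\|B\|^2. \]
So $u_\la'$ and $\xi_\la:=\na E_\la(u_\la)$ are bounded in $L^2(0,T;H)$. Since $\xi_\la\in\pa E(u_\la-\la\xi_\la)$, monotonicity gives
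\[ \frac12\frac d{dt}\|u_\la-u_\mu\|^2\le\mathrm{Lip}(B)\|u_\la-u_\mu\|^2+\|\xi_\la-\xi_\mu\|\,\|\la\xi_\la-\mu\xi_\mu\|. \]
By Gronwall's lemma, $\|u_\la-u_\mu\|^2\le C(\la+\mu)$ on $[0,T]$. Hence, as $\la\ra0$, $u_\la$ converges uniformly to some $u\in H^1(0,T;H)$, and $\xi_\la\rightharpoonup\xi:=B(u)-u'$ in $L^2(0,T;H)$. Put $y:=J_1(u+\xi)$ and $\eta:=u+\xi-y\in\pa E(y)$. Then
\[ 0\le\int_0^T(\xi_\la-\eta,\,u_\la-\la\xi_\la-y)\,dt\ \longrightarrow\ \int_0^T(\xi-\eta,u-y)\,dt=-\int_0^T\|u-y\|^2dt. \]
Thus $y=u$ and $\xi=\eta\in\pa E(u)$ a.e.

To prove \eqref{chain}, let $e:=E\circ u$. For a.e. $s$ and all $t$,
\begin{equation}\label{subgrad}
e(t)\ge e(s)+(\xi(s),u(t)-u(s)).
\end{equation}
The choice $t=0$ shows that $e$ is integrable. Let $D_\theta$ be the forward difference quotient with step $\theta>0$. By \eqref{subgrad}, for a.e. $s\in(0,T-\theta)$,
\[ (\xi(s),D_\theta u(s))\le D_\theta e(s)\le(\xi(s+\theta),D_\theta u(s)). \]
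Both bounds tend to $(\xi,u')$ in $L^1_{loc}(0,T)$ as $\theta\ra0$. So $e$ agrees a.e. with a primitive $\tilde e$ of $(\xi,u')$, and $e\le\tilde e$ on $[0,T]$ by lower semicontinuity. Conversely, averaging \eqref{subgrad} in $s$ over an interval $I\subset[0,T]$ containing $t$ gives
\[ e(t)\ge\frac1{|I|}\int_I\tilde e\,ds-\|\xi\|_{L^2(I;H)}\|u'\|_{L^2(I;H)}. \]
Letting $|I|\ra0$, we obtain $e=\tilde e$ on $[0,T]$, which is \eqref{chain}.\QED

\section{Solution of problem $(P_t)$}
We now apply Lemma \ref{flow} in $H=L^2(\Om)$, whose scalar product is denoted by $(\cdot,\cdot)$.

\subsection{Existence, uniqueness and energy identity}
For $s\in\mb R$, set $g(x,s):=\vth\max\{s,\ul u(x)\}^{-\de}$ and $G(x,s):=\int_0^sg(x,\sigma)\,d\sigma$. The function $g$ is nonincreasing in $s$, and $0<g\le\vth\e^{-\de}w^{-\de}$. By \eqref{dual}, we may define
\begin{align*}
E(v)&:=\frac1p\|\na v\|_p^p+\frac1q\|\na v\|_q^q-\int_\Om G(x,v)\,dx,&&v\in\W,\\
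\ld\mc Av,\phi\rd&:=\int_\Om\Big(\big(|\na v|^{p-2}+|\na v|^{q-2}\big)\na v\cdot\na\phi-g(x,v)\phi\Big)dx,&&v\in W^{1,p}(\Om),\ \phi\in\W.
\end{align*}
Each of the three terms of $E$ is convex and continuous, hence weakly lower semicontinuous, and $E(v)\ge\frac1p\|\na v\|_p^p-C\|\na v\|_p$. Let $X:=\W\cap L^2(\Om)$, and regard $E$ as a functional on $L^2(\Om)$, equal to $\infty$ outside $X$. Its sublevel sets are bounded in $\W$, so it is lower semicontinuous on $L^2(\Om)$ and Section 4 applies. By dominated convergence, $\mc A$ is the G\^ateaux derivative of $E$ on $\W$. Therefore
\begin{equation}\label{ident}
\xi\in\pa E(v)\quad\Longrightarrow\quad v\in X\ \text{ and }\ \ld\mc Av,\phi\rd=(\xi,\phi)\ \text{ for all }\phi\in X.
\end{equation}
Let $v,y\in W^{1,p}(\Om)$ and let $k\ge0$ be a constant. The maps $\xi\mapsto|\xi|^{r-2}\xi$ and $s\mapsto-g(x,s)$ are monotone, so
\begin{equation}\label{mono}
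\ld\mc Av-\mc Ay,(v-y-k)^+\rd\ge0\qquad\text{whenever }(v-y-k)^+\in\W.
\end{equation}
For $y\in\{\ul u,z,Rw\}$, the fields $|\na y|^{r-2}\na y$ are $C^1$ in $\Om$ and their divergences are $O(w^{-\de})$. By \eqref{dual} and density, we can integrate by parts in $\ld\mc Ay,\phi\rd$ for every $\phi\in\W$. Also, $g(x,y)\le\vth y^{-\de}$, with equality for $y=\ul u$. Hence \eqref{subsup} and \eqref{mono} give, for every $v\in\W$,
\begin{equation}\label{key}
\begin{aligned}
\text{(a)}\quad&\ld\mc Av,\phi\rd\le-\La\|\phi\|_1&&\text{for }\phi=(\ul u-v)^+,\\
\text{(b)}\quad&\ld\mc Av,\phi\rd\ge\La\|\phi\|_1&&\text{for }\phi=(v-z)^+,\\
\text{(c)}\quad&\ld\mc Av,\phi\rd\ge\La\|\phi\|_1&&\text{for }\phi=(v-Rw)^+,\ \text{ provided }v\le z.
\end{aligned}
\end{equation}
In (c) we used that $\phi$ vanishes outside $\Om_\rho$, because $v\le z\le K\le Rw$ there.

\textbf{Proof of Theorem \ref{main}}: The map $B(v):=f(\cdot,\min\{v^+,K\})$ is Lipschitz on $L^2(\Om)$, and $|B(v)|\le\La$ pointwise. Let $u$ be given by Lemma \ref{flow}. By \eqref{ident}, for a.e. $t$,
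\begin{equation}\label{trunc}
(u_t,\phi)+\ld\mc Au,\phi\rd=(B(u),\phi)\qquad\text{for all }\phi\in X.
\end{equation}

\textit{Step (i): continuity.} By \eqref{chain}, $E(u(t))$ is finite and continuous on $[0,T]$, so $u(t)$ is bounded in $\W$. Let $t_n\ra t$. Since $u(t_n)\ra u(t)$ in $L^2(\Om)$, we have $u(t_n)\rightharpoonup u(t)$ in $\W$. The three terms of $E$ are weakly lower semicontinuous and $E(u(t_n))\ra E(u(t))$, so each term converges to its value at $u(t)$. In particular $\|\na u(t_n)\|_p\ra\|\na u(t)\|_p$. By uniform convexity, $u\in C([0,T];\W)$.

\textit{Step (ii): removal of the truncations.} Take $\phi=(u-z)^+$ in \eqref{trunc}. By \eqref{key}(b),
\[ \frac12\frac d{dt}\|\phi\|_2^2=(B(u),\phi)-\ld\mc Au,\phi\rd\le0. \]
As $\phi(0)=0$ by \eqref{order}, we get $u\le z$. Now \eqref{key}(c) applies, and the same computation gives $u\le Rw$. For $\phi=(\ul u-u)^+$, \eqref{key}(a) gives $\frac12\frac d{dt}\|\phi\|_2^2=\ld\mc Au,\phi\rd-(B(u),\phi)\le0$. Thus
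\begin{equation}\label{trap}
\ul u\le u(t)\le\ov u\le K\qquad\text{for all }t\in[0,T].
\end{equation}
So $u(t)\in\mc C_\de$ with constants independent of $t$ and $T$. Furthermore, $g(x,u)=\vth u^{-\de}$, $B(u)=f(\cdot,u)$ and $u\in\mc V(Q_T)$. Given $\phi\in\mc V(Q_T)$, we insert $\phi(t)$ in \eqref{trunc} and integrate in $t$, the singular term being integrable by \eqref{dual}. This shows that $u$ is a weak solution.

\textit{Step (iii): energy identity.} For $v\in\mc C_\de$, the function $\Phi(v)$ is integrable: use \eqref{dual} with $\phi=w$ if $\de\ne1$, and $\log d\in L^1(\Om)$ if $\de=1$. By \eqref{trap} and the chain rule,
\begin{gather*}
G(x,u(t))-G(x,u_0)=\vth\big(\Phi(u(t))-\Phi(u_0)\big),\\
\int_0^t(B(u),u_t)\,ds=\int_\Om\big(F(x,u(t))-F(x,u_0)\big)dx.
\end{gather*}
With these substitutions, \eqref{chain} becomes \eqref{energy}.

\textit{Step (iv): uniqueness.} Let $u,v$ be any two weak solutions. They are bounded, so $f$ has a Lipschitz constant $\kappa$ on an interval containing their values. Test the difference of the equations with $e^{-2(\kappa+1)t}(u-v)\in\mc V(Q_T)$. The contributions of $-\De_p$, $-\De_q$ and $-\vth(\cdot)^{-\de}$ are nonnegative. Integrating by parts in $t$, we find
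\[ (\kappa+1)\int_{Q_T}e^{-2(\kappa+1)t}(u-v)^2\le\kappa\int_{Q_T}e^{-2(\kappa+1)t}(u-v)^2. \]
Hence $u=v$.\QED

\begin{Remark}
The proof also applies when $f(x,u)$ is replaced by a source $f_0\in L^\infty(Q_T)$. One takes $L>\|f_0\|_{L^\infty(Q_T)}$ and $B=f_0(\cdot,t)$, and keeps the term $\int_0^t(f_0,u_t)\,ds$ in the energy identity. This gives \cite[Theorem 2.10]{GKS}.
\end{Remark}

\subsection{Asymptotic behaviour}
We use the interior H\"older estimate \cite[Chapter 4, Theorem 1.1]{LU} in the following form. Let $D'\Subset D$ be bounded open sets, and let $y\in W^{1,p}(D)\cap L^\infty(D)$ solve $-\De_py-\De_qy=\beta\in L^\infty(D)$ weakly. Then $\|y\|_{C^{0,\al}(\ov{D'})}\le C$, where $\al\in(0,1)$ and $C$ depend only on $N,p,q,D,D'$ and on bounds for $|y|$ and $|\beta|$. The cited theorem applies because the field $a(\xi)=|\xi|^{p-2}\xi+|\xi|^{q-2}\xi$ satisfies $a(\xi)\cdot\xi\ge|\xi|^p$ and $|a(\xi)|\le2|\xi|^{p-1}+1$.

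\textbf{Proof of Theorem \ref{stab}}: Let $\omega>0$ be a Lipschitz constant of $f(x,\cdot)$ on $[0,K]$. On this interval, $h(x,s):=f(x,s)+\omega s$ is nondecreasing and $2\omega$-Lipschitz in $s$. On $\mc K:=\{v\in L^2(\Om):\ul u\le v\le\ov u\}$, define $Sv:=J_{1/\omega}\big(h(\cdot,v)/\omega\big)$. The map $S$ is continuous in $L^2(\Om)$. By \eqref{prox} and \eqref{ident}, $y=Sv$ lies in $X$ and satisfies
\begin{equation}\label{S}
\ld\mc Ay,\phi\rd+\omega(y,\phi)=(h(\cdot,v),\phi)\qquad\text{for all }\phi\in X.
\end{equation}

\textit{Step (i): $S$ is order preserving and maps $\mc K$ into itself.} If $v_1\le v_2$, test the difference of the equations \eqref{S} with $(Sv_1-Sv_2)^+$. By \eqref{mono}, we get $Sv_1\le Sv_2$. Next, for $y=Sv$ and $\phi=(y-z)^+$, \eqref{key}(b) and $v\le z$ give
\[ \La\|\phi\|_1\le\ld\mc Ay,\phi\rd=\big(f(\cdot,v)+\omega(v-y),\phi\big)\le\La\|\phi\|_1-\omega\|\phi\|_2^2. \]
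So $y\le z$. In the same way, \eqref{key}(c) gives $y\le Rw$ and \eqref{key}(a) gives $y\ge\ul u$.

\textit{Step (ii): the steady state.} By Step (i), the sequences $S^n\ul u$ and $S^n\ov u$ are monotone and stay in $\mc K$. Hence they converge in $L^2(\Om)$ to fixed points of $S$. These solve $(P)$, so by Lemma \ref{uniq} both equal its unique solution $u_\infty$. Every $y=Sv$ with $v\in\mc K$ satisfies $0\le y\le Rw$ and
\[ -\De_py-\De_qy=\vth y^{-\de}+h(x,v)-\omega y, \]
where the right side is locally bounded in $\Om$, uniformly in $v$. By the H\"older estimate, the fact that $w\in C_0(\ov\Om)$ and the Arzel\`a--Ascoli theorem, $S\mc K$ is relatively compact in $C_0(\ov\Om)$. Therefore $u_\infty\in C_0(\ov\Om)$ and both sequences converge uniformly.

\textit{Step (iii): if $v\in\mc K$ and $\|(u(t)-v)^+\|_\infty\ra0$ as $t\ra\infty$, then $\|(u(t)-Sv)^+\|_\infty\ra0$.} Given $\eta>0$, choose $t_0$ such that $u(t)\le v+\eta$ for $t\ge t_0$. For these $t$, we have $h(x,u)-h(x,v)\le2\omega\eta$. Set
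\[ y:=Sv,\qquad k(t):=2\eta+Ke^{-\omega(t-t_0)},\qquad\phi:=(u-y-k)^+. \]
Then $k'+\omega k=2\omega\eta$, and $\phi(t_0)=0$ because $u\le K$. From \eqref{trunc}, \eqref{S} and \eqref{mono}, for a.e. $t>t_0$,
\begin{align*}
\frac12\frac d{dt}\|\phi\|_2^2&=-\ld\mc Au-\mc Ay,\phi\rd+\big(h(\cdot,u)-h(\cdot,v)-\omega(u-y)-k',\phi\big)\\
&\le(2\omega\eta-\omega k-k')\|\phi\|_1=0.
\end{align*}
Thus $u(t)\le Sv+k(t)$ for $t\ge t_0$. As $\eta$ is arbitrary, the claim follows. The same computation with $\phi=(y-u-k)^+$ shows that $\|(v-u(t))^+\|_\infty\ra0$ implies $\|(Sv-u(t))^+\|_\infty\ra0$.

Starting from \eqref{trap}, induction shows that $\|(u(t)-S^n\ov u)^+\|_\infty$ and $\|(S^n\ul u-u(t))^+\|_\infty$ tend to $0$ as $t\ra\infty$, for every $n$. Consequently,
\[ \limsup_{t\ra\infty}\|u(t)-u_\infty\|_\infty\le\|S^n\ov u-u_\infty\|_\infty+\|S^n\ul u-u_\infty\|_\infty. \]
By Step (ii), the right side tends to $0$ as $n\ra\infty$.\QED

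\end{document}
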